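# Total correctness of quantum programs with prescriptions: undecidability on two qubits and a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The refinement calculus of Feng, Zhou and Xu develops quantum programs from prescriptions, pairs of projectors that stand for code not yet written. Its partial-correctness assertions can be checked by linear algebra, and termination is known to be decidable for quantum loops with finitely many nondeterministic choices. We prove that total correctness is undecidable once prescriptions are present. This holds for a single loop on two qubits, over a fixed finite gate set, whose only prescription allows an arbitrary channel on one qubit. The total-correctness refinement order is not even recursively enumerable, so it has no effective sound and complete calculus. We also determine exactly which prescriptions are responsible. Call a prescription *coherent* if its pre- and postcondition both have dimension at least two and it leaves some qubit untouched. Any one coherent prescription causes undecidability. Without them, total correctness and refinement are decidable, with nested loops and any number of qubits.

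## 1 Introduction

Stepwise refinement treats a half-written program as an object that can already be proved correct [2]. Feng, Zhou and Xu [1] brought this method to quantum programming. Their language contains *prescriptions* $[P,Q]_{\bar q}$, which stand for all operations on the register $\bar q$ that take the subspace $P$ into the subspace $Q$. A main reason for using subspaces is effectiveness: monotone chains of subspaces stabilise, so loops can be analysed by a finite computation. The calculus of [1] does not address termination, and its authors list total correctness and better automation among the next steps.

There was good reason to expect that effectiveness would survive. Li, Yu and Ying [6] proved that almost-sure termination is decidable for a finite-dimensional loop whose body is chosen by an adversary from finitely many channels. A prescription offers a continuum of choices, but they form a compact convex set with a simple description. This leaves two questions. Can total-correctness refinement be decided? If not, can it at least be completely axiomatised?

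This paper answers both questions, for every choice of allowed prescriptions. The contributions are as follows.

1. *Undecidability on two qubits.* Validity of total-correctness triples is $\Sigma^0_1$-complete. Hardness holds for one loop on two qubits $c,t$, with a fixed finite gate set and the single prescription $[I,I]_c$. There are no classical variables. For one qubit the problem is decidable.

2. *No effective complete calculus.* The total-correctness refinement order is neither recursively enumerable (r.e.) nor co-r.e. This is so whether assertions are projectors, effects or sets of effects.

3. *A dichotomy.* The negative results hold for every coherent prescription. If all prescriptions are non-coherent, both triples and refinement are decidable. This extends the decidability theorem of [6] to continuous families of choices, such as the preparation of an arbitrary state, and to the refinement order itself.

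**Related works.** Termination under finitely many choices was studied further by Fu et al. [7], and through ranking super-martingales by Li and Ying [8]. Our Lemma 3.2 extends the zero-one law of [6], which goes back to Hart, Sharir and Pnueli [9].

Feng and Xu [5] give relatively complete Hoare logics for nondeterministic quantum programs, and we use their loop semantics. Peduri, Schaefer and Walter [3] give relatively complete rules for deriving totally correct executable programs from specifications. Our impossibility result concerns the order between two arbitrary programs, and does not conflict with either work. Feng and Zhou [4] characterise refinement orders semantically. The use of Kraus spans in Lemma 3.1 is theirs.

Earlier undecidability results for quantum decision processes ask whether *some* scheduler reaches a target, or concern numerical probabilities [10, 11]. Others concern programs with unbounded classical variables [12]. Termination with probability one under *all* schedulers, on a finite-dimensional space, had remained on the decidable side.

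We reduce from Hooper's mortality problem [13]. Encoding a Turing machine by affine maps of the plane is due to Moore [14], and its combination with Hooper's theorem follows Blondel et al. [15]. The new step is to force such maps on the Bloch vector of one qubit. On the positive side, Zariski topology was used for quantum automata by Derksen, Jeandel and Koiran [16]. We apply it to relations between subspaces.

**Structure of the paper.** Sec. 2 defines the language and states the dichotomy. Sec. 3 gives the algorithms and Sec. 4 the undecidability results. Sec. 5 concludes. Supplementary Material A lists the published facts we use, and Supplementary Material B contains all proofs.

## 2 A specification language for total correctness

Let $V$ be a finite set of qubits with state space $\mathcal H$. A *state* is a density operator of trace one. A *super-operator* is completely positive and trace-nonincreasing, and a *channel* is a trace-preserving super-operator. We identify a subspace with its projector, and an operator on a register with its extension to $\mathcal H$.

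Write $\lceil\rho\rceil$ for the support of $\rho$, and $\rho\models P$ if $\lceil\rho\rceil\subseteq P$. For a subspace $A$, let $KA$ be its image under the operator $K$, and let $\mathcal E\langle A\rangle=\lceil\mathcal E(A)\rceil$. Put $\mathcal P(\rho)=P\rho P$ and $\mathcal P^\perp(\rho)=P^\perp\rho P^\perp$. All constants in programs and input assertions are algebraic numbers.

**Definition 2.1.** Programs $S$ and their sets $[\![S]\!]$ of *resolutions* are given below. Operations on sets act element-wise.

| $S$ | $[\![S]\!]$ |
|---|---|
| $\mathbf{skip}$, $\mathbf{abort}$ | $\{\mathrm{id}\}$, $\{0\}$ |
| $\bar q:=0$ | $\{\mathit{Set}^{0}_{\bar q}\}$, the reset of $\bar q$ |
| $\bar q\mathrel{*\!=}U$ | $\{\rho\mapsto U\rho U^\dagger\}$ |
| $\mathbf{assert}\ P[\bar q]$ | $\{\mathcal P\}$ |
| $[P,Q]_{\bar q}$, with $Q\ne0$ | all super-operators on $\bar q$ that map every state $\rho\models P$ to a state $\sigma\models Q$ |
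| $S_0\oplus_pS_1$, with $0<p<1$ | $p[\![S_0]\!]+(1-p)[\![S_1]\!]$ |
| $S_0\,\square\,S_1$ | $[\![S_0]\!]\cup[\![S_1]\!]$ |
| $S_0;S_1$ | $[\![S_1]\!]\circ[\![S_0]\!]$ |
| $\mathbf{if}\ P[\bar q]\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0\ \mathbf{end}$ | $[\![S_1]\!]\circ\mathcal P+[\![S_0]\!]\circ\mathcal P^\perp$ |
| $\mathbf{while}\ P[\bar q]\ \mathbf{do}\ S\ \mathbf{end}$ | $\{\sum_{k\ge0}\mathcal P^\perp\mathcal E_k\mathcal P\cdots\mathcal E_1\mathcal P:\ \mathcal E_1,\mathcal E_2,\ldots\in[\![S]\!]\}$ |

This is the language of [1] with two changes. First, a prescription must terminate on its precondition, as total correctness requires. The condition $Q\neq0$ makes it implementable, so every $[\![S]\!]$ is nonempty. Second, we add the demonic choice $\square$ of [5]. It is covered by our algorithms and is not used in our lower bounds.

As in [1, 5], the body of a loop may be resolved differently in each iteration. The sequence $\mathcal E_1,\mathcal E_2,\ldots$ is called a *scheduler*. Fixing one implementation for the whole run is a different question, which we do not study.

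A triple $\{P\}S\{Q\}$ is *valid* if every resolution of $S$ maps every state $\rho\models P$ to a state $\sigma\models Q$. In particular, no trace may be lost. We write $S\sqsubseteq S'$ if every triple valid for $S$ is valid for $S'$.

**Example 2.2 (A running example).** The resolutions of $[I,I]_c$ are all the channels on the qubit $c$. Take a second qubit $t$, written after $c$, and put
$$e_1=|00\rangle,\quad e_2=|01\rangle,\quad e_3=|11\rangle,\quad L=\mathrm{span}\{e_1,e_2,e_3\},\quad P^0=|0\rangle\langle0|.$$
Let $\omega=(1+i)/2$. For $a,b>0$ with $a^2+b^2=1$, define the unitary $U_{a,b}$ by
$$|00\rangle\mapsto ae_1+b\omega(e_2+e_3),\qquad |01\rangle\mapsto\omega(e_2-e_3),$$
$$|10\rangle\mapsto be_1-a\omega(e_2+e_3),\qquad |11\rangle\mapsto|10\rangle .$$
The program $G_{a,b}$ is
$$
\begin{array}{l}
\mathbf{if}\ P^0[c]\ \mathbf{then}\\
\quad c,t\mathrel{*\!=}U_{a,b};\ [I,I]_c;\\
\quad \mathbf{if}\ L[c,t]\ \mathbf{then}\ \ t,c\mathrel{*\!=}CX;\ [I,I]_c;\ t,c\mathrel{*\!=}CX;\ c,t\mathrel{*\!=}U_{b,a}^\dagger\\
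\quad \mathbf{else}\ \ c:=0;\ c\mathrel{*\!=}X\ \ \mathbf{end}\\
\mathbf{else}\ \mathbf{skip}\ \mathbf{end}
\end{array}
$$
Here $CX$ has control $t$, so it exchanges $e_2$ and $e_3$ and fixes the other two basis vectors. Inside a loop with guard $P^0[c]$, a scheduler that wants to run forever must return $c$ to $|0\rangle$ with certainty. We shall see that this forces a nonunitary motion of $t$.

**Definition 2.3.** A prescription $[P,Q]_{\bar q}$ is *coherent* if $\dim P\ge2$, $\dim Q\ge2$ and $\bar q\ne V$, where dimensions are taken within $\mathcal H_{\bar q}$. Otherwise it is *erasing*.

Erasing prescriptions include the preparation of an arbitrary state of $Q$ from a known pure state, and every prescription on all of $V$. The latter covers all one-qubit programs.

**Theorem 2.4 (Dichotomy).**

1. The set of valid triples is r.e.
2. For programs whose prescriptions are all erasing, validity of triples and the relation $\sqsubseteq$ are decidable. The set $V$ may be part of the input.
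3. Fix $V$ and any coherent prescription. For programs over $V$ that use no other prescription, validity of triples is $\Sigma^0_1$-complete, and $\sqsubseteq$ is neither r.e. nor co-r.e.

For $V=\{c,t\}$ and the prescription $[I,I]_c$, part (3) holds for programs with at most one loop, no $\square$, and gates and guards from a fixed finite set of matrices over $\mathbb Q(i)$.

## 3 Terminating subspaces and support relations

We separate total correctness into two parts. Let $\mathsf K(S)$ be the linear span of the Kraus operators of all resolutions of $S$. Let
$$\mathsf T(S)=\bigcap_{\mathcal E\in[\![S]\!]}\ker\bigl(I-\mathcal E^\dagger(I)\bigr).$$
Every resolution preserves the trace of $\rho$ if and only if $\rho\models\mathsf T(S)$.

**Lemma 3.1.** The space $\mathsf K(S)$ is computable. Moreover:

1. $\{P\}S\{Q\}$ is valid iff $P\subseteq\mathsf T(S)$ and $\mathsf K(S)P\subseteq Q$.
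2. $S\sqsubseteq S'$ iff $\mathsf T(S)\subseteq\mathsf T(S')$ and $\mathsf K(S')\psi\subseteq\mathsf K(S)\psi$ for all $\psi\in\mathsf T(S)$.

All the difficulty therefore lies in $\mathsf T(S)$. Consider a loop $W=\mathbf{while}\ P\ \mathbf{do}\ S\ \mathbf{end}$. A subspace $J$ is *admissible* if $PJ\subseteq\mathsf T(S)$ and $\mathsf K(S)PJ\subseteq J$. A subspace $A$ is *divergent* if $\mathcal F\langle A\rangle=0$ for some $\mathcal F\in[\![W]\!]$.

**Lemma 3.2.**

1. $\mathsf T$ equals $\mathcal H$ for $\mathbf{skip}$, resets and unitaries. It equals $0$ for $\mathbf{abort}$, and $P$ for $\mathbf{assert}\ P$ and $[P,Q]_{\bar q}$.
2. $\mathsf T(S_0\oplus_pS_1)=\mathsf T(S_0\,\square\,S_1)=\mathsf T(S_0)\cap\mathsf T(S_1)$.
3. $\mathsf T(S_0;S_1)=\{\psi\in\mathsf T(S_0):\mathsf K(S_0)\psi\subseteq\mathsf T(S_1)\}$.
4. $\mathsf T(\mathbf{if}\ P\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0\ \mathbf{end})=\{\psi:P\psi\in\mathsf T(S_1),\ P^\perp\psi\in\mathsf T(S_0)\}$.
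5. $\mathsf T(W)$ is the greatest admissible subspace that contains no nonzero divergent subspace.

To find divergent subspaces, we record what a *single* resolution can do to a support. Let $\mathrm{Gr}$ be the set of subspaces of $\mathcal H$. For an operator $K$, put $\Gamma_K=\{(A,B)\in\mathrm{Gr}^2:KA\subseteq B\}$. A dot denotes composition of relations, read from left to right.

The *support relation* $\mathsf R(S)\subseteq \mathrm{Gr}^2$ of an atomic statement is
$$\mathsf R(S)=\{(A,B):A\subseteq\mathsf T(S),\ \mathcal E\langle A\rangle\subseteq B\text{ for some }\mathcal E\in[\![S]\!]\}.$$
For compound statements, set
$$
\begin{aligned}
\mathsf R(S_0\oplus_pS_1)&=\mathsf R(S_0)\cap\mathsf R(S_1),\\
\mathsf R(S_0\,\square\,S_1)&=\mathsf R(S_0)\cup\mathsf R(S_1),\\
\mathsf R(S_0;S_1)&=\mathsf R(S_0)\cdot\mathsf R(S_1),\\
\mathsf R(\mathbf{if}\ P\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0\ \mathbf{end})&=(\Gamma_P\cdot\mathsf R(S_1))\cap(\Gamma_{P^\perp}\cdot\mathsf R(S_0)),\\
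\mathsf R(W)&=\textstyle\bigcap_k Y_k,
\end{aligned}
$$
where
$$Y_0=\mathrm{Gr}^2,\qquad Y_{k+1}=\Gamma_{P^\perp}\cap(\Gamma_P\cdot\mathsf R(S)\cdot Y_k).\tag{1}$$

**Lemma 3.3.** The relation $\mathsf R(S)$ is compact in the Euclidean topology. If $A\subseteq\mathsf T(S)$, then $(A,B)\in\mathsf R(S)$ iff $\mathcal E\langle A\rangle\subseteq B$ for some $\mathcal E\in[\![S]\!]$. For a loop, this equivalence holds whenever $A$ lies in an admissible subspace.

Thus, inside an admissible subspace, $A$ is divergent exactly when $(A,0)\in\mathsf R(W)$. By compactness, the absence of divergence is visible at a finite stage.

**Theorem 3.4.** The set of valid triples is r.e.

A decision procedure needs more, namely that the chain (1) becomes constant. Chains of compact semialgebraic sets need not do so, but chains of complex algebraic sets do.

**Theorem 3.5.** If all prescriptions in $S$ are erasing, then $\mathsf R(S)$ is Zariski closed and $\mathsf T(S)$ is computable. Validity of triples and refinement are decidable for such programs.

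## 4 Undecidability on two qubits

Let $V=\{c,t\}$. A *data state* has the form $P^0_c\otimes\rho$, and we identify it with the state $\rho$ of $t$. A resolution *passes* $\rho$ if its output on $\rho$ is again a data state. Put
$$\pi(\rho)=(x,z)=(\operatorname{tr}X\rho,\ \operatorname{tr}Z\rho).$$
The map $\pi$ sends the pure states onto the closed unit disc $D$.

### 4.1 Forcing an affine map

We return to Example 2.2. If $\sigma$ is the image of the data state $\rho$ under $U_{a,b}$, its diagonal entries in the basis $e_1,e_2,e_3$ satisfy
$$\sigma_{11}=a^2\,\frac{1+z}{2},\qquad \sigma_{22}-\sigma_{33}=bx,\qquad \sigma_{11}+\sigma_{22}+\sigma_{33}=1.\tag{2}$$
These three numbers are barycentric coordinates of $(x,z)$ in a triangle circumscribed about $D$. The two prescriptions let the scheduler change the phases of $e_2$ and $e_3$. Decoding with $U_{b,a}^\dagger$ then reads the same coordinates in a different triangle. The result is the affine map
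$$h_m(x,z)=\bigl(mx,\ -1+m^{-2}(z+1)\bigr),\qquad m=b/a .$$
A general channel can do more than change phases. The next lemma controls this extra freedom.

**Lemma 4.1.** Suppose a resolution of $G_{a,b}$ passes $\rho$, with output $\rho'$.

1. If $\rho$ is mixed, then $\rho'$ is mixed and $m\ge1$.
2. If $\rho$ and $\rho'$ are pure, then $\pi(\rho')=h_m(\pi(\rho))$.

Conversely, if $\rho$ is pure and $h_m(\pi(\rho))\in D$, then some resolution passes $\rho$ with pure output. It resolves both prescriptions by diagonal unitaries.

### 4.2 Two stacks in one qubit

From now on fix $a=20/29$ and $b=21/29$, so $m=21/20$. Let $\tilde H=\omega\begin{pmatrix}1&1\\1&-1\end{pmatrix}$ be the Hadamard gate up to a phase. A *routine* is a sequence of the following statements, each with an associated map of the plane.

| Statement | Map |
|---|---|
| $G_{a,b}$ | $h_m$ |
| $G_{b,a}$ | $h_{1/m}=h_m^{-1}$ |
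| $t\mathrel{*\!=}X$ | $\mu(x,z)=(x,-z)$ |
| $t\mathrel{*\!=}\tilde H$ | $\tau(x,z)=(z,x)$ |

The map of a routine is the composite of the maps of its statements. Its *reverse* is obtained by reversing their order and exchanging $G_{a,b}$ with $G_{b,a}$. The reverse has the inverse map.

**Lemma 4.2.** There are $\delta,\lambda\in(0,1)$ with the following properties.

1. The contractions $\varphi_\pm(v)=\pm\delta+\lambda(v\mp\delta)$ map $[-1,1]$ into disjoint subintervals, and map $[-\delta,\delta]$ into itself.
2. For $\varepsilon\in\{+,-\}$ there are routines $\mathit{push}^x_\varepsilon$ and $\mathit{push}^z_\varepsilon$ with maps $(\varphi_\varepsilon(x),z)$ and $(x,\varphi_\varepsilon(z))$. They contain $G_{a,b}$ but not $G_{b,a}$.
3. If such a routine starts at a point of $[-\delta,\delta]^2$, the point after each of its statements lies in $D$.

Let $\mathit{pop}^x_\varepsilon$ and $\mathit{pop}^z_\varepsilon$ be the reverses of these routines. Each coordinate now serves as an infinite stack over $\{+,-\}$. Popping the wrong letter would move the point out of $D$. By Lemma 4.1(1), no pop passes a mixed state.

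### 4.3 Simulating a Turing machine

Let $M$ be a deterministic one-tape Turing machine with at least one transition. It is *mortal* if it halts from every configuration, with arbitrary contents of the infinite tape.

Choose distinct words $\langle k\rangle$ of a common length over $\{+,-\}$ for the control states $k$. Do the same for the tape symbols $\gamma$. With the head at position $0$, we store
$$\langle k\rangle\langle\gamma_0\rangle\langle\gamma_1\rangle\cdots\ \text{ on the $z$-stack},\qquad \langle\gamma_{-1}\rangle\langle\gamma_{-2}\rangle\cdots\ \text{ on the $x$-stack}.$$
Words are popped from first letter to last and pushed from last to first.

A transition $(k,\gamma)\to(k',\gamma',\text{right})$ gives the routine
$$\mathit{pop}^z\langle k\rangle\langle\gamma\rangle;\ \ \mathit{push}^x\langle\gamma'\rangle;\ \ \mathit{push}^z\langle k'\rangle .$$
A transition $(k,\gamma)\to(k',\gamma',\text{left})$ gives, for each tape symbol $\gamma''$, the routine
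$$\mathit{pop}^z\langle k\rangle\langle\gamma\rangle;\ \ \mathit{pop}^x\langle\gamma''\rangle;\ \ \mathit{push}^z\langle k'\rangle\langle\gamma''\rangle\langle\gamma'\rangle .$$
List all these routines as $N_1,\ldots,N_n$. The choice among them is made by the same prescription:
$$
\begin{aligned}
B_n&=N_n,\\
B_j&=[I,I]_c;\ \mathbf{if}\ P^0[c]\ \mathbf{then}\ N_j\ \mathbf{else}\ c\mathrel{*\!=}X;\ B_{j+1}\ \mathbf{end}\qquad(j<n),\\
W_M&=\mathbf{while}\ P^0[c]\ \mathbf{do}\ B_1\ \mathbf{end}.
\end{aligned}
$$

**Theorem 4.3.** If $M$ is mortal, then $\mathsf T(W_M)=\mathcal H$. Otherwise there are a pure data state and a scheduler under which $W_M$ terminates with probability zero. This scheduler resolves every prescription by a unitary.

### 4.4 Consequences for refinement

Define
$$C_M=\ c,t:=0;\ \ [I,I]_c;\ \ c,t\mathrel{*\!=}\mathit{SWAP};\ \ W_M;\ \ c,t:=0 .$$

**Corollary 4.4.** The following are equivalent:

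1. $M$ is mortal;
2. $\{I\}C_M\{I\}$ is valid;
3. $(c,t:=0)\sqsubseteq C_M$;
4. $C_M\not\sqsubseteq\mathbf{abort}$.

They remain equivalent if $\sqsubseteq$ is defined by total correctness with effects, or with sets of effects, as in [4]. Hence none of these three refinement orders has a sound and complete calculus with an r.e. set of theorems.

Allowing side conditions from linear algebra or from the first-order theory of the reals does not help, since these are decidable. Also, the worst-case termination probability of $C_M$ is either $0$ or $1$. It therefore cannot be computed even within an error smaller than $1/2$.

The last step extends the result from $[I,I]_c$ to every coherent prescription.

**Lemma 4.5.** Let $[P,Q]_{\bar q}$ be coherent, let $c\in\bar q$, and put $\bar r=\bar q\setminus\{c\}$. There is a loop-free program, using no other prescription, whose resolutions are exactly the maps $\Lambda_c\otimes\mathit{Set}^0_{\bar r}$ with $\Lambda$ a channel.

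## 5 Conclusion and Future Works

Total correctness and refinement are decidable exactly when coherent prescriptions are excluded. The obstacle is neither the number of qubits nor the presence of a continuum of choices. It is an unspecified operation on a register that may be entangled with the rest of the program. A tool can therefore be complete on the erasing fragment. Outside it, a tool can eventually confirm every valid triple, but it cannot confirm every valid refinement.

Two questions remain. Our decision procedure rests on a chain condition, and we have not determined its complexity. It would also be useful to find restrictions on the *placement* of coherent prescriptions inside loops that restore decidability.

# Supplementary material and deferred proofs

## A Preliminaries

**(F1) Supports.** If $\mathcal E$ has Kraus operators $K_i$, then $\mathcal E\langle A\rangle=\sum_iK_iA$ and $\lceil\mathcal E(\rho)\rceil=\mathcal E\langle\lceil\rho\rceil\rangle$. The span of the $K_i$ depends only on $\mathcal E$. The support of a convergent sum of positive operators is the sum of their supports.

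**(F2) Real algebra** [17]. The first-order theory of the reals with algebraic constants has effective quantifier elimination and is decidable. We represent subspaces by their projectors, which makes $\mathrm{Gr}$ a compact semialgebraic set with $0$ as an isolated point. A subspace that is the unique solution of a first-order formula has algebraic entries, and they can be computed from the formula.

**(F3) Complex algebraic geometry** [18]. The set $\mathrm{Gr}$ is a finite disjoint union of complex Grassmannians, hence is projective. Each $\Gamma_K$ is Zariski closed. Projection along a projective factor maps Zariski-closed sets to Zariski-closed sets. Every decreasing chain of Zariski-closed sets is eventually constant.

**(F4) Hooper's theorem** [13]. From a two-counter machine one can compute a Turing machine that is mortal iff the counter machine halts from its initial configuration. Thus mortality is $\Sigma^0_1$-hard under many-one reductions.

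## B Deferred proofs

**Proof of Lemma 3.1.** For an atomic statement with one resolution, $\mathsf K$ is the span of its Kraus operators. For a prescription we claim
$$\mathsf K([P,Q]_{\bar q})=\{K\otimes I:KP\subseteq Q\}.$$
One inclusion follows from (F1). For the other, suppose $KP\subseteq Q$ and, after scaling, $\|K\|\le1$. Take a unit vector $\chi\in Q$. Then
$$\rho\mapsto K\rho K^\dagger+\operatorname{tr}\bigl((I-K^\dagger K)\rho\bigr)\,|\chi\rangle\langle\chi|$$
is a resolution with $K$ as a Kraus operator.

Since all sets of resolutions are nonempty, the compound statements satisfy the following rules, where a product of spaces means the span of the products.

- Both choices give $\mathsf K(S_0)+\mathsf K(S_1)$.
- A sequence gives $\mathsf K(S_1)\mathsf K(S_0)$.
- A conditional gives $\mathsf K(S_1)P+\mathsf K(S_0)P^\perp$.
- A loop gives $P^\perp\sum_{k\geq0}(\mathsf K(S)P)^k$.

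The partial sums of $\sum_k(\mathsf K(S)P)^k$ are constant from the first repetition on, and this occurs within $(\dim\mathcal H)^2$ steps. So $\mathsf K(S)$ is computable.

Part (1) follows from (F1) and the definition of $\mathsf T$. For the forward direction of (2), apply (1) with $P=\mathbb C\psi$ and $Q=\mathsf K(S)\psi$. The converse follows from (1) by summing over $\psi\in P$. ∎

**Proof of Lemma 3.2.** The prescription $[P,Q]_{\bar q}$ has the resolution $\rho\mapsto\operatorname{tr}(P\rho)|\chi\rangle\langle\chi|$, where $\chi\in Q$ is a unit vector. Hence its terminating subspace is exactly $P$. The rest of (1) is immediate. Parts (2)–(4) hold because a compound resolution loses no trace exactly when none of its components does.

We prove (5) by structural induction, together with the following claim.

$(\ast)$ *The restrictions of the resolutions of a program $S'$ to operators on $\mathsf T(S')$ form a compact set.*

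For atomic statements, the set of resolutions is closed and bounded. For the other non-loop statements, (2)–(4) express the set in $(\ast)$ as a continuous image of a product of compact sets, or as a union of two such images.

Now consider the loop $W$ with body $S$. For $\mathcal E\in[\![S]\!]$ and $\mathcal F\in[\![W]\!]$, the map $\mathcal P^\perp+\mathcal F\mathcal E\mathcal P$ belongs to $[\![W]\!]$. If $\rho\models\mathsf T(W)$, it follows that $\mathcal E$ preserves the trace of $\mathcal P(\rho)$ and that $\mathcal F$ preserves the trace of $\mathcal E\mathcal P(\rho)$. Hence $\mathsf T(W)$ is admissible. It clearly contains no nonzero divergent subspace.

Conversely, let $J\neq0$ be admissible and contain no nonzero divergent subspace. Let $\mathcal C$ be the set of maps $\mathcal E\mathcal P$, $\mathcal E\in[\![S]\!]$, restricted to operators on $J$. These maps send operators on $J$ to operators on $J$. The set $\mathcal C$ is compact by $(\ast)$ for $S$.

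For a state $\rho\models J$ and a sequence $(\mathcal F_k)\in\mathcal C^{\mathbb N}$, put $\rho_0=\rho$ and $\rho_k=\mathcal F_k(\rho_{k-1})$. Admissibility gives
$$\operatorname{tr}\rho_k=\operatorname{tr}\mathcal P^\perp(\rho_k)+\operatorname{tr}\rho_{k+1}.\tag{3}$$
The pairs $(\rho,(\mathcal F_k))$ with $\operatorname{tr}\rho_N=1$ form compact sets that decrease with $N$. By (3), a point in all of them would make $\lceil\rho\rceil$ divergent. So one of these sets is empty. For that $N$, compactness gives $\theta<1$ such that always $\operatorname{tr}\rho_N\le\theta$. Iterating,
$$\operatorname{tr}\rho_k\le\theta^{\lfloor k/N\rfloor}.$$
By (3), the series $\sum_k\mathcal P^\perp(\rho_k)$ has trace one and converges uniformly in $\rho$ and $(\mathcal F_k)$. The trace statement gives $J\subseteq\mathsf T(W)$, which proves (5). For $J=\mathsf T(W)$, uniform convergence shows that the set in $(\ast)$ is a continuous image of the compact space $\mathcal C^{\mathbb N}$. ∎

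**Proof of Lemma 3.3.** The inclusion $\mathcal E\langle A\rangle\subseteq B$ is equivalent to $\operatorname{tr}(B^\perp\mathcal E(A))=0$. So the relation of an atomic statement is compact and semialgebraic. Compactness is preserved by composition, finite unions and intersections.

These operations also commute with intersections of decreasing sequences of compact relations. For composition, take a limit point of the intermediate subspaces. Since the $Y_k$ decrease, we obtain
$$\mathsf R(W)=\Gamma_{P^\perp}\cap\bigl(\Gamma_P\cdot\mathsf R(S)\cdot\mathsf R(W)\bigr).\tag{4}$$

*If $(A,B)\in\mathsf R(S)$, then some resolution maps $A$ into $B$.* We prove this for all $A$, by structural induction. The non-loop cases follow from (F1). For a loop, unfold (4) repeatedly. This gives subspaces $A_0=A,A_1,\ldots$ and resolutions $\mathcal E_1,\mathcal E_2,\ldots$ of the body with
$$P^\perp A_k\subseteq B,\qquad \mathcal E_{k+1}\langle PA_k\rangle\subseteq A_{k+1}.$$
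Under this scheduler, every summand of the loop's resolution maps $A$ into $B$.

*The converse.* We again use structural induction. For a sequence, choose the intermediate subspace $\mathcal E_0\langle A\rangle$, which lies in $\mathsf T(S_1)$ by Lemma 3.2(3). For a conditional, choose $PA$ and $P^\perp A$. The two choices are immediate.

For a loop, let $A$ lie in an admissible $J$, and let the scheduler $(\mathcal E_k)$ map $A$ into $B$. Put $A_0=A$ and $A_{k+1}=\mathcal E_{k+1}\langle PA_k\rangle$. Then $P^\perp A_k\subseteq B$ and $A_k\subseteq J$. In particular $PA_k\subseteq\mathsf T(S)$, so $(PA_k,A_{k+1})\in\mathsf R(S)$ by the induction hypothesis. Induction on $j$ now gives $(A_k,B)\in Y_j$ for all $j$ and $k$. Hence $(A,B)\in\mathsf R(W)$. This covers the case $A\subseteq\mathsf T(W)$, since $\mathsf T(W)$ is admissible. ∎

**Proof of Theorem 3.4.** Define $\mathsf R_n(S)$ by the clauses for $\mathsf R(S)$, but stop the iteration (1) of each loop after $n$ steps, using $\mathsf R_n$ for its body. These relations are compact and decrease with $n$. They are semialgebraic, with computable defining formulas.

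We have $\bigcap_n\mathsf R_n(S)=\mathsf R(S)$. This follows by structural induction from the commutation property in the preceding proof. In the loop case, the $k$-th iterate built from $\mathsf R_n$ decreases in both $n$ and $k$. So the intersection along $k=n$ equals the intersection over all $n$ and $k$.

By Lemma 3.1, it suffices to semi-decide $A\subseteq\mathsf T(S)$ for a given $A$. For non-loop statements, Lemma 3.2 either decides this directly or reduces it to finitely many such questions about subprograms.

For a loop $W$ with body $S$, compute the least $J\supseteq A$ with $\mathsf K(S)PJ\subseteq J$. By Lemmas 3.2(5) and 3.3, $A\subseteq\mathsf T(W)$ iff both of the following hold:

- $PJ\subseteq\mathsf T(S)$;
- no nonzero $A'\subseteq J$ has $(A',0)\in\mathsf R(W)$.

The first condition is semi-decidable by induction. The nonzero subspaces of $J$ form a compact set, so the second condition holds iff it holds with some $\mathsf R_n(W)$ in place of $\mathsf R(W)$. For each $n$ this is decidable by (F2). ∎

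**Proof of Theorem 3.5.** For a unit vector $\chi\in Q$, let $\mathit{Set}^\chi$ be the channel that replaces the state of $\bar q$ by $\chi$. It is a resolution of $[P,Q]_{\bar q}$. We claim that, for an erasing prescription,
$$\mathsf R([P,Q]_{\bar q})=\{(A,B):A\subseteq P\otimes I,\ \ \mathit{Set}^\chi\langle A\rangle\subseteq B\text{ for some unit }\chi\in Q\}.\tag{5}$$
It suffices to find, for each resolution $\mathcal E$ and each nonzero $A\subseteq P\otimes I$, a unit vector $\chi\in Q$ with $\mathit{Set}^\chi\langle A\rangle\subseteq\mathcal E\langle A\rangle$. There are three cases.

- *Case $\dim P=1$.* Then $A=P\otimes A'$ and $\mathcal E\langle A\rangle=\lceil\mathcal E(P)\rceil\otimes A'$. Take $\chi$ in the nonzero subspace $\lceil\mathcal E(P)\rceil\subseteq Q$.
- *Case $\dim Q=1$.* Take $\chi$ spanning $Q$. Then $\mathcal E$ and $\mathit{Set}^\chi$ agree on states supported in $P$. By linearity, their extensions agree on all operators on $P\otimes I$.
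- *Case $\bar q=V$.* Take $\chi$ in the nonzero subspace $\mathcal E\langle A\rangle\subseteq Q$.

The condition $\mathit{Set}^\chi\langle A\rangle\subseteq B$ says that $(|\chi\rangle\langle j|\otimes I)A\subseteq B$ for every basis vector $|j\rangle$ of $\bar q$. This is Zariski closed in $\mathbb P(Q)\times\mathrm{Gr}^2$. By (F3), the relation (5) is Zariski closed.

The relation of any other atomic statement is an intersection of relations $\Gamma_K$ with the closed condition $A\subseteq\mathsf T(S)$. By (F3), the composite of two Zariski-closed relations is Zariski closed. By induction, each $Y_k$ in (1) is therefore Zariski closed, and the chain is eventually constant.

We can compute first-order formulas for $Y_0,Y_1,\ldots$ and test $Y_{k+1}=Y_k$ by (F2). The first equality gives $\mathsf R(W)=Y_k$. So a formula for $\mathsf R(S)$ is computable for every $S$ in the fragment.

Now compute $\mathsf T$ by induction, using Lemma 3.2. For a loop, $\mathsf T(W)$ is the greatest admissible $J$ such that no nonzero $A\subseteq J$ has $(A,0)\in\mathsf R(W)$. This is a first-order definition, so (F2) computes $\mathsf T(W)$. Both conditions in Lemma 3.1 are then first-order sentences, and are decidable. ∎

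**Proof of Lemma 4.1.** We first examine one channel. Let $\sigma$ and $\sigma'=(\Lambda_c\otimes\mathrm{id})(\sigma)$ both be states supported in $L$. We claim
$$\sigma'_{11}=\sigma_{11},\qquad\sigma'_{12}=\sigma_{12},\qquad|\sigma'_{13}|\le|\sigma_{13}|.\tag{6}$$
The first equation holds because both sides are the probability that $t$ is $0$. If this probability is zero, positivity makes all the entries in (6) vanish.

Otherwise, some vector in $\lceil\sigma\rceil$ has a nonzero $e_1$-component. Its image under each Kraus operator $K_i$ of $\Lambda$ has no $|10\rangle$-component. Hence
$$K_i=\begin{pmatrix}\alpha_i&\beta_i\\0&\eta_i\end{pmatrix},\qquad \sum_i|\alpha_i|^2=1,\quad\sum_i\alpha_i\bar\beta_i=0,\quad\sum_i|\eta_i|^2\le1,$$
where the three sums come from $\sum_iK_i^\dagger K_i=I$. On $L$, the operator $K_i$ acts by
$$(v_1,v_2,v_3)\mapsto(\alpha_iv_1,\ \alpha_iv_2+\beta_iv_3,\ \eta_iv_3).$$
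So $\sigma'_{12}=\sigma_{12}$ and $\sigma'_{13}=(\sum_i\alpha_i\bar\eta_i)\sigma_{13}$. The Cauchy–Schwarz inequality gives (6).

Now let a resolution of $G_{a,b}$ pass $\rho$, with output $\rho'$. Put
$$\sigma=U_{a,b}(P^0\otimes\rho)U_{a,b}^\dagger,\qquad\sigma''=U_{b,a}(P^0\otimes\rho')U_{b,a}^\dagger .$$
Both are supported in $L$. The inner $\mathbf{else}$ branch outputs $c=1$, so it has probability zero. Thus the state after the first channel is supported in $L$, and the measurement does not disturb it. The state after the second channel is $\sigma''$ conjugated by $CX$, so it too is supported in $L$. Applying (6) twice, with $e_2$ and $e_3$ exchanged the second time, gives
$$\sigma''_{11}=\sigma_{11},\qquad|\sigma''_{1j}|\le|\sigma_{1j}|\quad(j=2,3).\tag{7}$$
Write $\pi(\rho)=(x,z)$ and $\pi(\rho')=(x',z')$. By (2) and (7),
$$1+z'=m^{-2}(1+z).\tag{8}$$

(1) A mixed qubit state has full support. By (F1), the same resolution then passes both $|0\rangle$ and $|1\rangle$, with outputs supported in $\lceil\rho'\rceil$. By (8), these outputs have $1+z'=2m^{-2}$ and $1+z'=0$, respectively. Since $z'\le1$, we get $m\ge1$. Since the outputs differ, $\rho'$ is not pure.

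(2) If $z=-1$, then $z'=-1$, and both points equal the fixed point $(0,-1)$ of $h_m$. Otherwise write $\sigma=vv^\dagger$ and $\sigma''=v'v'^\dagger$ with unit vectors $v,v'$. Then $|v'_1|=|v_1|>0$, and (7) gives $|v'_j|\le|v_j|$ for $j=2,3$. As both vectors have norm one, these are equalities. Now (2) gives $ax'=bx$. Together with (8), this proves the claim.

For the converse, choose a pure $\rho'$ with $\pi(\rho')=h_m(\pi(\rho))$. By (2), the vectors $v,v'$ that encode $\rho$ under $U_{a,b}$ and $\rho'$ under $U_{b,a}$ have coordinates of equal moduli. After changing a global phase,
$$v'=(v_1,\ e^{i\phi_2}v_2,\ e^{i\phi_3}v_3).$$
The gate $\operatorname{diag}(1,e^{i\phi})$ on $c$ multiplies $e_3$ by $e^{i\phi}$ and fixes $e_1,e_2$. Resolve the first prescription by this gate with $\phi=\phi_3$, and the second with $\phi=\phi_2$. The output is $\rho'$. ∎

**Proof of Lemma 4.2.** Put $w=m^{-2}$. The following four maps are maps of routines:
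$$
\begin{aligned}
f_\downarrow&=h_m:&(x,z)&\mapsto(mx,\ -1+w(z+1)),\\
f_\uparrow&=\mu f_\downarrow\mu:&(x,z)&\mapsto(mx,\ 1+w(z-1)),\\
f_\leftarrow&=\tau f_\downarrow\tau:&(x,z)&\mapsto(-1+w(x+1),\ mz),\\
f_\rightarrow&=\tau f_\uparrow\tau:&(x,z)&\mapsto(1+w(x-1),\ mz).
\end{aligned}
$$
Let $g=f_\leftarrow\circ f_\uparrow^2\circ f_\rightarrow\circ f_\downarrow^2$. Under $g$, the first coordinate evolves as
$$x\ \mapsto\ m^2x\ \mapsto\ x+1-w\ \mapsto\ m^2(x+1-w)\ \mapsto\ x .$$
The second coordinate is sent to $m^{-6}z+m(1-m^{-4})(1-m^{-3})$. Hence
$$g(x,z)=\bigl(x,\ \delta+m^{-6}(z-\delta)\bigr),\qquad\delta=\frac{m(1-m^{-4})}{1+m^{-3}} .$$
For $m=21/20$ we have $0.09<\delta<0.1$. The map $g$ sends $[-\delta,\delta]^2$ into itself. Starting in $[-0.1,0.1]^2$, its five intermediate points obey these bounds:

| After | $f_\downarrow$ | $f_\downarrow$ | $f_\rightarrow$ | $f_\uparrow$ | $f_\uparrow$ |
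|---|---|---|---|---|---|
| $\lvert x\rvert\le$ | 0.11 | 0.12 | 0.20 | 0.21 | 0.22 |
| $\lvert z\rvert\le$ | 0.19 | 0.26 | 0.28 | 0.16 | 0.10 |

So they lie in $D$, and so do their images under $\mu$ and $\tau$.

Take $\lambda=m^{-60}<0.06$. Then $\varphi_+(-1)=\delta-\lambda(1+\delta)>0$ and $\varphi_+(1)<1$. So $\varphi_+$ maps $[-1,1]$ into $(0,1)$, and by symmetry $\varphi_-$ maps it into $(-1,0)$. Both preserve $[-\delta,\delta]$, since they contract towards its endpoints.

Let $\mathit{push}^z_+$ and $\mathit{push}^z_-$ be the routines for $g^{10}$ and $\mu g^{10}\mu$. Conjugating by $\tau$ gives $\mathit{push}^x_\pm$. ∎

**Proof of Theorem 4.3.** Every resolution of $B_1$ is a channel. On data states it acts as a convex combination of resolutions of $N_1,\ldots,N_n$. Every resolution of every $N_j$ is obtained by resolving the selecting prescriptions by $I$ or $X$.

*Suppose $M$ is not mortal.* For an infinite word over $\{+,-\}$, put
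$$\operatorname{val}(\varepsilon_1\varepsilon_2\cdots)=\lim_k\varphi_{\varepsilon_1}\circ\cdots\circ\varphi_{\varepsilon_k}(0)\in[-\delta,\delta].$$
Then $\operatorname{val}(\varepsilon u)=\varphi_\varepsilon(\operatorname{val}u)$. Encode each configuration of an infinite run by the values of its two stacks.

Each step of $M$ is performed by one of the $N_j$. Each push in that routine starts in $[-\delta,\delta]^2$. Each pop retraces a push that starts there. By Lemma 4.2(3), all intermediate points lie in $D$.

Start from a pure state lying over the first configuration. The converse part of Lemma 4.1 supplies unitary resolutions that pass every statement with pure output. The guard then holds with probability one in every iteration, so the loop never exits.

*Suppose $\mathsf T(W_M)\ne\mathcal H$.* We construct an infinite run of $M$. The subspace $\mathcal H$ is admissible, so by Lemma 3.2(5) there is a state with divergent support. Let $\Delta$ be the set of such states. They are data states. Any state supported inside the support of a member of $\Delta$ also belongs to $\Delta$.

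Let $\rho\in\Delta$, and take a scheduler witnessing this. Its first iteration sends $\rho$ to a state $\sum_jp_j\mathcal E_j(\rho)\in\Delta$, where $\mathcal E_j\in[\![N_j]\!]$. Choose $j$ with $p_j>0$. Then $\mathcal E_j$ passes $\rho$, and its output $\rho'$ lies in $\Delta$.

No statement of a routine decreases the probability that $c=1$. Hence all intermediate states of this execution are data states. The routine $N_j$ begins with a pop, whose first statement other than a gate on $t$ is $G_{b,a}$. By Lemma 4.1(1), $\rho$ is therefore pure.

This argument applies to every member of $\Delta$, so $\rho'$ is pure too. All intermediate states are pure as well, because a mixed one would make all later ones mixed. By Lemma 4.1(2), the point $\pi(\rho)$ moves according to the maps of the statements of $N_j$, and stays in $D$.

It remains to read these points as configurations. Define $\iota:[-1,1]\to\{+,-\}^{\mathbb N}$ letter by letter as follows.

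- If $v=\varphi_\varepsilon(v')$ with $v'\in[-1,1]$, put $\iota(v)=\varepsilon\,\iota(v')$.
- If $v$ has no such form, put $\iota(v)={+}{+}{+}\cdots$.

This is well defined by Lemma 4.2(1). A push between points of $D$ prepends its letter to the corresponding word $\iota(x)$ or $\iota(z)$. A pop between points of $D$ is possible only if that word starts with the popped letter, and it removes this letter. In both cases the other word is unchanged.

Decode the two words block by block as a configuration of $M$, reading any invalid block as a fixed default state or symbol. The routine $N_j$ pops only valid blocks. So the configuration of $\rho'$ is obtained from that of $\rho$ by one step of $M$. Since $\rho'\in\Delta$, we can repeat the argument forever. Thus $M$ is not mortal. ∎

**Proof of Corollary 4.4.** The first three statements of $C_M$ can prepare any data state, whatever the input. By Theorem 4.3,
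$$[\![C_M]\!]=\{\mathit{Set}^0_{c,t}\}\ \text{ if $M$ is mortal},\qquad 0\in[\![C_M]\!]\ \text{ otherwise}.$$
For each of the three kinds of assertion, total correctness is determined by the worst resolution. So $C_M$ has the same valid triples as $c,t:=0$ in the first case, and the same as $\mathbf{abort}$ in the second. The triple with precondition and postcondition $I$ is valid for the reset and invalid for $\mathbf{abort}$. This proves the equivalences.

By (F4), statements (3) and (4) show that the order is not co-r.e. and not r.e., respectively. ∎

**Proof of Lemma 4.5.** Since $\dim P,\dim Q\ge2$, there are unitaries $U_P,U_Q$ with algebraic entries that map $\mathcal H_c\otimes|0\rangle_{\bar r}$ into $P$ and into $Q$, respectively. Consider
$$\bar r:=0;\ \ \bar q\mathrel{*\!=}U_P;\ \ [P,Q]_{\bar q};\ \ \bar q\mathrel{*\!=}U_Q^\dagger;\ \ \bar r:=0,$$
omitting the resets if $\bar r$ is empty. The prescription is reached inside its precondition, so no trace is lost. The register $\bar r$ is reset at both ends. Hence every resolution has the form $\Lambda_c\otimes\mathit{Set}^0_{\bar r}$ for a channel $\Lambda$.

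Conversely, given $\Lambda$, the channel
$$\rho\mapsto U_Q\,(\Lambda_c\otimes\mathit{Set}^0_{\bar r})(U_P^\dagger\rho U_P)\,U_Q^\dagger$$
has all its outputs in $Q$. It is therefore a resolution of the prescription, and it yields $\Lambda$. ∎

**Proof of Theorem 2.4.** Parts (1) and (2) are Theorems 3.4 and 3.5. For $V=\{c,t\}$ and $[I,I]_c$, part (3) follows from (1), Corollary 4.4 and (F4). The program $C_M$ has one loop and no $\square$. Its guards are $P^0$ and $L$. Its gates are $U_{a,b}$, $U_{b,a}$, their inverses, $X$, $\tilde H$, $CX$ and $\mathit{SWAP}$, all with entries in $\mathbb Q(i)$.

For a general coherent prescription $[P,Q]_{\bar q}$, choose $c\in\bar q$ and $t\in V\setminus\bar q$. In $C_M$, replace each $[I,I]_c$ by the program of Lemma 4.5, and let the first and last statements reset all of $V$. Outside the inserted programs, all qubits other than $c$ and $t$ remain in $|0\rangle$. The possible evolutions of $c,t$ are unchanged. So the new program has $\mathit{Set}^0_V$ as its only resolution if $M$ is mortal, and has $0$ as a resolution otherwise. The proof of Corollary 4.4 now applies as before. ∎
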